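\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\pos}{pos}

\title{A Short Proof of the Balogh--Lenz Theorem\\ on Zero Chromatic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $F$ be an $r$-uniform hypergraph. A theorem of Balogh and Lenz states that the family of
  $F$-free hypergraphs has chromatic threshold zero when $F$ is strong unifoliate $r$-partite, and
  at least $(r-1)!\,r^{-2r+2}$ when $F$ is not unifoliate $r$-partite. We give a short proof of both
  statements, with the same constant. The first follows from one extremal choice and a greedy
  embedding, without fiber bundles or regularity. The second follows from a construction on shift
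  hypergraphs and linear orders, without geometry. The only results we quote are Ramsey's theorem
  and Erd\H{o}s's theorem that dense hypergraphs contain complete partite subhypergraphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How large must the minimum degree of an $n$-vertex triangle-free graph be to force bounded chromatic
number? Erd\H{o}s and Simonovits~\cite{ES} raised this question in 1973. A construction of Hajnal in
their paper shows that $(1/3-\epsilon)n$ is not enough, and Thomassen~\cite{Th} proved that
$(1/3+\epsilon)n$ is. The same question can be asked for any forbidden graph or hypergraph.

\begin{defi}
  All hypergraphs are finite, and they are $r$-uniform unless we say otherwise. The \emph{chromatic
  number} $\chi(H)$ is the least number of colors in a vertex coloring of $H$ with no monochromatic
  edge, and $\delta(H)$ is the least number of edges through a vertex. We call $H$ \emph{$F$-free}
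  if it has no subhypergraph, induced or not, isomorphic to $F$. The \emph{chromatic threshold} of
  the family of $F$-free hypergraphs is the infimum of those $c \geq 0$ for which $\chi(H)$ is
  bounded over all $F$-free $H$ with $\delta(H) \geq c\binom{|V(H)|}{r-1}$.
\end{defi}

Building on work of \L{}uczak and Thomass\'e~\cite{LT}, Allen, B\"ottcher, Griffiths, Kohayakawa,
and Morris~\cite{ABGKM} found this threshold for every graph $F$. It vanishes exactly for the
near-acyclic graphs. Balogh, Butterfield, Hu, Lenz, and Mubayi~\cite{BBHLM} asked when it vanishes
for hypergraphs, and Balogh and Lenz~\cite{BL} gave one sufficient and one necessary condition.
These are phrased in terms of cycles.

\begin{defi}
  A \emph{cycle of length $\ell \geq 2$} consists of distinct vertices $x_1,\dots,x_\ell$ and
  distinct edges $E_1,\dots,E_\ell$ with $x_i,x_{i+1} \in E_i$, where $x_{\ell+1} = x_1$. It
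  \emph{uses} all vertices of $E_1 \cup \dots \cup E_\ell$. A \emph{hyperforest} is a hypergraph
  without cycles, so in particular it is linear. A \emph{hypertree} is a connected hyperforest,
  possibly a single vertex. The edges of a hypertree can be listed so that each edge after the first
  meets the union of its predecessors in exactly one vertex.
\end{defi}

\begin{defi}
  A hypergraph $F$ is \emph{unifoliate $r$-partite} if $V(F)$ has a partition $V_1,\dots,V_r$, with
  empty classes allowed, such that
  \begin{itemize}
    \item[(i)] $F[V_1]$ is a hyperforest, and every other edge is a \emph{cross-edge}, meaning that
    it has one vertex in each class;
    \item[(ii)] every cycle with exactly one edge inside $V_1$ uses vertices from at least two
    components of $F[V_1]$.
  \end{itemize}
  It is \emph{strong unifoliate $r$-partite} if the partition can be chosen so that, in addition,
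  \begin{itemize}
    \item[(iii)] if $E_1,\dots,E_\ell$ are cross-edges and any two consecutive ones share a vertex
    outside $V_1$, then the vertices of $E_1$ and $E_\ell$ in $V_1$ are equal or lie in different
    components of $F[V_1]$.
  \end{itemize}
\end{defi}

Our purpose is to give a short proof of the main result of~\cite{BL}.

\begin{thm}[Balogh and Lenz] \label{thm:main}
  Let $r \geq 3$ and let $F$ be an $r$-uniform hypergraph. The chromatic threshold of the family of
  $F$-free hypergraphs is zero if $F$ is strong unifoliate $r$-partite, and it is at least
  $(r-1)!\,r^{-2r+2}$ if $F$ is not unifoliate $r$-partite.
\end{thm}

In~\cite{BL}, the first statement is deduced from the fiber bundle dimension theorem
of~\cite{BBHLM}, and the second from a product of Bollob\'as--Erd\H{o}s graphs on high-dimensional
spheres.\footnote{The arXiv version of~\cite{BL} uses that a cap of radius $\sqrt2-\beta$ has measure
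close to $1/2$ for some $\beta>0$ independent of the dimension. This conflicts with concentration of
measure. Nothing below depends on that argument.} Very recently, Gishboliner and Wei~\cite{GW}
characterized the hypergraphs with threshold zero by a condition that lies between the two above.
Their proof of sufficiency uses the hypergraph Frieze--Kannan regularity lemma. It covers more
hypergraphs than the first statement of Theorem~\ref{thm:main}, and we do not reprove that extension.
Their construction gives a positive threshold, but with a bound that decays exponentially in
$|V(F)|$, so it does not give the second statement.

For threshold zero, our argument is a simplified form of the booster argument of \L{}uczak and
Thomass\'e~\cite{LT}. We replace their relative densities by an additive quantity. The booster tree
then reduces to a single extremal choice, overlapping neighborhoods need no separate treatment, and
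whole hypertrees can be embedded greedily. This is Lemma~\ref{lem:key}, which takes the place of the
fiber bundle theory. The final embedding step is the one in~\cite{BL}.

For the lower bound, we use the Hajnal-type frame of~\cite{BL} and, as Gishboliner and Wei~\cite{GW}
do, put a sparsified shift hypergraph inside it. We change the rule that attaches this hypergraph to
the other vertices: ours depends only on the position of the first entry of a sequence under a linear
order. This statistic has been used before to find large independent sets in shift hypergraphs; see
Reiher, R\"odl, and Sales~\cite{RRS} and the earlier work of Erd\H{o}s, Hajnal, and
Szemer\'edi~\cite{EHS} on shift graphs. Here it yields the full constant, and its key property
(Lemma~\ref{lem:height}) follows from an exact identity, with no error terms to track along paths.

Section~\ref{sec:lower} contains the construction, and Section~\ref{sec:upper} treats strong
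unifoliate $r$-partite hypergraphs. Throughout, $m$ denotes the number of vertices of $F$.

\section{Construction with positive chromatic threshold}
\label{sec:lower}

The large chromatic number in our examples comes from the following classical hypergraph.

\begin{defi}
  The vertices of the \emph{shift hypergraph} $\Sh(N,k)$ are the increasing sequences of length $k$
  in $[N] = \{1,\dots,N\}$. Each sequence $a_1 < \dots < a_{k+r-1}$ in $[N]$ gives one edge, which
  consists of the $r$ vertices $(a_{i+1},\dots,a_{i+k})$ for $0 \leq i < r$. We call $i$ the
  \emph{offset} of the vertex in that edge.
\end{defi}

By Ramsey's theorem~\cite{Ra}, if the $k$-subsets of $[N]$ are colored with a fixed number of colors
and $N$ is large, then some $(k+r-1)$-set has all its $k$-subsets in one color. Hence
$\chi(\Sh(N,k)) \to \infty$ as $N \to \infty$, for every fixed $k$.

We remove the short cycles by Erd\H{o}s's deletion method~\cite{Er59}. The next lemma is standard
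(see~\cite{NZ} for graphs and~\cite[Lemma 2.1]{GW}), and we include its proof for completeness. A
\emph{homomorphism} is a map on vertices that sends every edge onto an edge.

\begin{lemma} \label{lem:sparse}
  For every hypergraph $B$ with at least one edge, there is a hypergraph $A$ with a homomorphism
  $\phi : A \to B$ such that $\chi(A) \geq \chi(B)$ and $A$ has no cycle of length at most $m$.
\end{lemma}

\begin{proof}
Let $b = \chi(B)$ and let $q \to \infty$. Blow up each vertex $v$ of $B$ into a set $W_v$ of size
$bq$, and keep each edge of the blowup independently with probability $p = q^{1-r+1/(2m)}$. A cycle
of length $\ell$ uses at most $(r-1)\ell$ vertices, so the expected number of kept cycles of length
at most $m$ is $O\bigl(\sum_{\ell \leq m} q^{(r-1)\ell}p^\ell\bigr) = O(\sqrt q)$. A \emph{box}
consists of an edge $E$ of $B$ and a $q$-subset of $W_v$ for each $v \in E$. There are $2^{O(q)}$
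boxes, and each spans no kept edge with probability $(1-p)^{q^r} \leq \exp(-q^{1+1/(2m)})$. So for
large $q$, some outcome has at most $q$ short cycles and a kept edge in every box. Delete a vertex
from each short cycle to obtain $A$, and let $\phi$ be the projection to $B$.

Color $A$ with $b-1$ colors. At least $(b-1)q$ vertices of each $W_v$ remain, so $q$ of them share a
color. Give this color to $v$. Some edge of $B$ is now monochromatic, and the corresponding box
contains a monochromatic edge of $A$.
\end{proof}

\begin{defi}
  Let $\sigma$ be a linear order on $[N]$ and let $x = (a_1,\dots,a_k)$ be a vertex of $\Sh(N,k)$.
  Write $\pos_\sigma(x)$ for the index $i$ such that $a_i$ comes first under $\sigma$ among the
  entries of $x$. We say that $\sigma$ \emph{accepts} $x$ if $\pos_\sigma(x)$ is divisible by $r$
  and $m < \pos_\sigma(x) \leq k-m$.
\end{defi}

For a uniformly random $\sigma$, the index $\pos_\sigma(x)$ is uniform on $[k]$. So every vertex is
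accepted by the same proportion $\rho_k$ of the orders. This proportion does not depend on $N$, and
$\rho_k \to 1/r$ as $k \to \infty$.

\begin{lemma} \label{lem:height}
  Let $T$ be a hypertree with at most $m$ vertices and let $\phi : T \to \Sh(N,k)$ be a
  homomorphism. There is a function $h : V(T) \to \mathbb{Z}$ that takes $r$ consecutive values on
  each edge, such that $h(u) \equiv h(v) \pmod r$ whenever some order accepts both $\phi(u)$ and
  $\phi(v)$.
\end{lemma}

\begin{proof}
Adding the edges of $T$ one at a time, define $h$ so that on each edge $E$ the value $h(w)$ is the
offset of $\phi(w)$ in $\phi(E)$ plus a constant depending on $E$. As $T$ is connected, the values of
$h$ form an interval, so any two differ by less than $m$. For each vertex $w$, write the sequence
$\phi(w)$ in the cells $h(w)+1,\dots,h(w)+k$ of its own copy of $\mathbb{Z}$. By the choice of $h$,
two vertices in a common edge have the same entry in every cell that both fill.

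Suppose $\sigma$ accepts $\phi(u)$. The $\sigma$-first entry of $\phi(u)$ is in cell
$h(u)+\pos_\sigma(\phi(u))$. Since $m < \pos_\sigma(\phi(u)) \leq k-m$, every vertex of $T$ fills this
cell, and by connectivity they all have the same entry there. If $\sigma$ also accepts $\phi(v)$,
then the $\sigma$-first entry of each of $\phi(u)$ and $\phi(v)$ therefore appears in the other, in
the same cell. So these two entries are equal. No entry is repeated within a sequence, and hence
\[
  h(u)+\pos_\sigma(\phi(u)) = h(v)+\pos_\sigma(\phi(v)).
\]
Both positions are divisible by $r$, which proves the lemma.
\end{proof}

\begin{defi}
  Let $N \geq k+r$ and let $n$ be a multiple of $N!$. Apply Lemma~\ref{lem:sparse} to $\Sh(N,k)$ to
  get $A$ and $\phi$. The hypergraph $G = G(k,N,n)$ is obtained from $A$ by adding disjoint sets
  $C_1,\dots,C_{r-1},D$ of $n$ new vertices each. Label the vertices of each $C_i$ with the linear
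  orders on $[N]$, using every order equally often. For $c_1 \in C_1,\dots,c_{r-1} \in C_{r-1}$, add
  the edge $\{u,c_1,\dots,c_{r-1}\}$
  \begin{itemize}
    \item for every $u \in D$, and
    \item for every $u \in V(A)$ such that the labels of $c_1,\dots,c_{r-1}$ all accept $\phi(u)$.
  \end{itemize}
\end{defi}

\begin{lemma} \label{lem:free}
  If $G$ contains a copy of $F$, then $F$ is unifoliate $r$-partite.
\end{lemma}

\begin{proof}
Identify $F$ with its copy. Let $V_1 = V(F) \cap (V(A) \cup D)$ and $V_{i+1} = V(F) \cap C_i$ for
$1 \leq i < r$. Every edge of $F$ is a cross-edge or an edge of $A$, and $A$ has no cycle of length
at most $m$, so (i) holds.

Suppose (ii) fails. Then there is a cycle $x_1,E_1,\dots,x_\ell,E_\ell$ such that $E_\ell$ is its
only edge inside $V_1$ and all the vertices of $V_1$ that it uses lie in one component $T$ of
$F[V_1]$. Since $T$ has an edge, it lies in $A$. Take $h$ from Lemma~\ref{lem:height}. For $i<\ell$,
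let $u_i \in V(T)$ be the vertex of $E_i$ in $V_1$, so that $u_1 = x_1$ and $u_{\ell-1} = x_\ell$.
For $i \leq \ell-2$, the vertex $x_{i+1}$ belongs to both $E_i$ and $E_{i+1}$. If it is in $V_1$,
then $u_i = u_{i+1}$. Otherwise its label accepts both $\phi(u_i)$ and $\phi(u_{i+1})$. In either
case $h(u_i) \equiv h(u_{i+1}) \pmod r$. Thus $h(x_1) \equiv h(x_\ell) \pmod r$, which is impossible
for two distinct vertices of $E_\ell$.
\end{proof}

The second statement of Theorem~\ref{thm:main} now follows. Let $F$ not be unifoliate $r$-partite,
so that $G$ is $F$-free by Lemma~\ref{lem:free}. Vertices of $A$ have degree at least
$(\rho_k n)^{r-1}$ in $G$, and all other vertices have degree at least $n^{r-1}$. Since
$|V(G)| = rn+|V(A)|$, for fixed $k$ and $N$ and for $n \to \infty$ we have
\[
  \delta(G) \geq \left((r-1)!\left(\frac{\rho_k}{r}\right)^{r-1}-o(1)\right)\binom{|V(G)|}{r-1}.
\]
Given $c < (r-1)!\,r^{-2r+2}$, fix $k$ with $(r-1)!(\rho_k/r)^{r-1} > c$. For every $N$, a large
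enough $n$ gives $\delta(G) \geq c\binom{|V(G)|}{r-1}$, while $\chi(G) \geq \chi(A) \geq
\chi(\Sh(N,k))$ tends to infinity with $N$. So the chromatic threshold is at least $c$, as required.

\begin{remark}
  Shrinking $D$ to size $r^{1-r}n$ does not lower the bound $(\rho_k n)^{r-1}$ on the minimum degree,
  and it improves the constant to $(r-1)!\,(r^2-r+r^{2-r})^{1-r}$.
\end{remark}

\section{Embedding strong unifoliate $r$-partite hypergraphs}
\label{sec:upper}

We now show that a hypergraph with large minimum degree and large chromatic number contains $F$,
provided $F$ is strong unifoliate $r$-partite. We start with a well-known fact; see Loh~\cite{Loh}
for a sharp form.

\begin{lemma} \label{lem:tree}
  If $\chi(H) > m$, then $H$ contains every hypertree with at most $m$ vertices.
\end{lemma}

\begin{proof}
We may assume that deleting any vertex $v$ makes $H$ properly $m$-colorable. Such a coloring cannot
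be extended to $v$, so for each color there is an edge through $v$ whose other vertices all have that
color. These $m$ edges meet only in $v$, so one of them avoids any given set of fewer than $m$ other
vertices. Hence the hypertree can be embedded one edge at a time.
\end{proof}

The next lemma is the main step. In it, $\mu(S) = |S|/|\Omega|$ is the density of a subset $S$ of a
finite nonempty set $\Omega$. For $X \subseteq V(H)$ we write $\chi(X)$ for $\chi(H[X])$, so that
$\chi(\emptyset) = 0$ and $\chi(X \cup Y) \leq \chi(X)+\chi(Y)$.

\begin{lemma} \label{lem:key}
  Let $0<\alpha<1$, $\eta = \alpha^{m+1}$, and $J = \lceil 1/\eta \rceil$. Let $T_1,\dots,T_t$ be
  hypertrees with at most $m$ vertices in total. Suppose that $\chi(H) > 2^{mJ+1}$, and that each
  vertex $v$ of $H$ is assigned a set $L_v \subseteq \Omega$ with $\mu(L_v) \geq 3\alpha$. Then $H$
  contains vertex-disjoint copies of $T_1,\dots,T_t$ such that
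  \[
    \mu(L_{x_1} \cap \dots \cap L_{x_t}) \geq \eta
  \]
  whenever $x_i$ is a vertex of the copy of $T_i$ for each $i$.
\end{lemma}

\begin{proof}
For $S \subseteq \Omega$ and $0 \leq j \leq J$, define
\[
  s_v(S) = \mu(L_v \cap S)-2\alpha\mu(S), \qquad
  X_j(S) = \{v : s_v(S) \geq \alpha+j\eta\}, \qquad
  \kappa_j = \max_{S \subseteq \Omega} \chi(X_j(S)).
\]
Then $\kappa_0 = \chi(H)$ because $X_0(\Omega) = V(H)$, and $\kappa_J = 0$ because $s_v(S) \leq 1$.
There is therefore a $j<J$ with
\begin{equation} \label{eq:gap}
  \kappa_j > 2^m(\kappa_{j+1}+1),
\end{equation}
since otherwise $\kappa_0 \leq 2^m+2^{2m}+\dots+2^{Jm} \leq 2^{mJ+1}$. Fix such a $j$, and fix $S$
such that $X = X_j(S)$ has $\chi(X) = \kappa_j$. Any $v \in X$ shows that $\mu(S) \geq s_v(S) \geq
\alpha$. The function $s_v$ is additive. So if $Q \subseteq S$ and $v \in X \setminus
X_{j+1}(S \setminus Q)$, then $s_v(Q) = s_v(S)-s_v(S \setminus Q) > -\eta$, that is,
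\begin{equation} \label{eq:typical}
  \mu(L_v \cap Q) > 2\alpha\mu(Q)-\eta.
\end{equation}

We choose the copies inside $X$ one after another. After $i$ steps we require that
\[
  \mu(Q) \geq \alpha^{i+1} \quad \text{for every set } Q = S \cap L_{x_1} \cap \dots \cap L_{x_i},
\]
where $x_1,\dots,x_i$ range over the copies of $T_1,\dots,T_i$ respectively. This holds for $i=0$.
Suppose it holds for some $i<t$. There are at most $|V(T_1)| \cdots |V(T_i)| \leq 2^m$ such sets $Q$.
Remove from $X$ the vertices already used and, for each $Q$, the set $X_{j+1}(S \setminus Q)$. By
\eqref{eq:gap}, what remains has chromatic number at least $\kappa_j-m-2^m\kappa_{j+1} > 2^m-m \geq
m$, so it contains a copy of $T_{i+1}$ by Lemma~\ref{lem:tree}. By \eqref{eq:typical}, every vertex
$v$ of this copy and every $Q$ satisfy $\mu(L_v \cap Q) > 2\alpha^{i+2}-\eta \geq \alpha^{i+2}$. This
is the requirement for $i+1$. After $t \leq m$ steps the lemma follows.
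\end{proof}

We also need the following theorem of Erd\H{o}s~\cite{Er64}.

\begin{thm} \label{thm:erdos}
  Given $r$, $m$, and $\eta>0$, there is an $n_0$ such that every $(r-1)$-uniform hypergraph with
  $n \geq n_0$ vertices and at least $\eta\binom{n}{r-1}$ edges contains a complete $(r-1)$-partite
  hypergraph with $2m$ vertices in each part.
\end{thm}

It remains to deduce the first statement of Theorem~\ref{thm:main}. Let $V_1,\dots,V_r$ be a
partition of $V(F)$ satisfying (i) and (iii), and let $T_1,\dots,T_t$ be the components of $F[V_1]$.
Fix any $0<\alpha<1$, and take $\eta$, $J$, and $n_0$ from Lemma~\ref{lem:key} and
Theorem~\ref{thm:erdos}. It suffices to find $F$ in every $n$-vertex hypergraph $H$ with
\[
  \delta(H) \geq 3\alpha\binom{n}{r-1} \qquad \text{and} \qquad \chi(H) > \max\{2^{mJ+1},n_0\}.
\]
Note that $n \geq \chi(H) > n_0$. Let $\Omega$ be the family of $(r-1)$-subsets of $V(H)$, and let
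$L_v = \{E \setminus \{v\} : v \in E \in E(H)\}$ be the link of $v$. Apply Lemma~\ref{lem:key}, and
identify $T_1,\dots,T_t$ with the copies it provides. This embeds $F[V_1]$.

Let $F'$ be the $(r-1)$-uniform hypergraph on $V_2 \cup \dots \cup V_r$ whose edges are the sets
$E \setminus V_1$, where $E$ is a cross-edge of $F$. We embed the components of $F'$ in turn. Let $K$
be one of them. Any two cross-edges that meet $K$ are joined by a sequence as in (iii), so together
these cross-edges contain at most one vertex of each $T_i$. Call this vertex $x_i$, and choose
$x_i \in V(T_i)$ arbitrarily if there is none. The $(r-1)$-uniform hypergraph $L_{x_1} \cap \dots
\cap L_{x_t}$ has at least $\eta\binom{n}{r-1}$ edges, so by Theorem~\ref{thm:erdos} it contains a
complete $(r-1)$-partite hypergraph with parts of size $2m$. At least $m$ vertices of each part are
still unused. Map the sets $V(K) \cap V_2,\dots,V(K) \cap V_r$ injectively to unused vertices of the
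respective parts. Every cross-edge that meets $K$ is then sent to an edge of $H$. Once all components
of $F'$ are placed we have a copy of $F$ in $H$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
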